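# Tight closure on cones over elliptic curves: a short proof by Serre duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner proved that tight closure equals plus closure for homogeneous primary ideals in the cone over an elliptic curve. We give a short proof that uses no structure theory of vector bundles. It rests on one differentiation, Serre duality, and an ascending chain of subspaces in a single fibre. The same idea proves the equality for all ideals and all finitely generated modules.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and $q=p^e$. The ring $R$ is a normal two-dimensional standard-graded $K$-domain such that $Y=\operatorname{Proj}R$ is an elliptic curve. Any normal ring $K[x,y,z]/(G)$ with $G$ a cubic form is an example.

The *tight closure* [HH] of an ideal $\mathfrak a=(f_1,\dots,f_n)$ is the ideal
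$$\mathfrak a^*=\{f\in R:\ \text{for some } u\neq0,\ \ uf^q\in\mathfrak a^{[q]}=(f_1^q,\dots,f_n^q)\ \text{ for all } q\gg0\}.$$
Requiring this for all $q$ gives the same ideal. The *plus closure* $\mathfrak a^+$ is the union of the ideals $\mathfrak aB\cap R$ over all finite extension domains $B\supseteq R$. Allowing only graded extensions gives $\mathfrak a^{+\mathrm{gr}}$. We always have
$$\mathfrak a^{+\mathrm{gr}}\subseteq\mathfrak a^+\subseteq\mathfrak a^*.\tag{1}$$
For the second inclusion, apply an $R$-linear map $B\to R$ that is nonzero on $1$ to the relations $f^q\in\mathfrak a^{[q]}B$.

Put $L=\mathcal O_Y(1)$. By normality, $R=\bigoplus_{k\ge0}H^0(Y,L^k)$. Choose an origin $o\in Y$, let $\pi:Y\to Y$ be multiplication by $p$, and put
$$B_i=\bigoplus_{k\ge0}H^0(Y,\pi^{i*}L^k).$$
Pull-back of sections makes $R=B_0\subseteq B_1\subseteq\cdots$ a tower of finite graded extension domains.

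**Theorem A (Brenner).** *Let $\mathfrak a$ be an $R_+$-primary ideal generated by $n$ homogeneous elements. Then*
$$\mathfrak a^{+\mathrm{gr}}=\mathfrak a^+=\mathfrak a^*=\mathfrak aB_{n-1}\cap R.$$

### Previous work

The equality of the three closures is the main theorem of [B1] (Theorem 4.3 there). The explicit index $n-1$ was observed in [B3, §1].

The proof in [B1] uses solid closure to translate tight closure into non-affineness of a torsor. It then uses Atiyah's classification of vector bundles [A], the Gieseker–Hartshorne ampleness criterion, preservation of semistability under finite pull-back, and intersection theory on a projective bundle.

Brenner later treated curves of every genus over $\overline{\mathbb F}_p$ [B2]; see also the survey [B4]. That proof uses affineness of torsors, Langer's strong Harder–Narasimhan filtration, and the Lange–Stuhler theorem.

Taking Brenner's results as input, Dietz [D] removed the homogeneity hypothesis for submodules of finite colength. He left general submodules open and described an obstruction to his method in that case. Earlier, McDermott [Mc] had treated certain classes of ideals in the Fermat cubic.

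### What is new

The main contribution is the proof of Theorem A, which is entirely contained in Section 2. It keeps two ideas from [B1]: the cohomology class of the syzygy bundle, and the use of multiplication by $p$.

The earlier proofs decompose or filter the syzygy bundle and show that both closures obey the same numerical criterion. We instead test the class against maps to $\mathcal O_Y$ and evaluate those maps at one point. This needs no classification, semistability, Harder–Narasimhan filtration, ampleness criterion, affineness criterion, solid closure or test element.

The method also gives a stronger statement, which I have not found in the literature.

**Theorem B.** *For every ideal $\mathfrak a\subseteq R$, not necessarily homogeneous or primary, there is an $i$ with $\mathfrak a^*=\mathfrak aB_i\cap R$. More generally, for every finitely generated $R$-module $M$ there is an $i$ such that the tight closure of $0$ in $M$ is the kernel of $M\to M\otimes_RB_i$.*

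Theorem B is proved in Section 3 and is not needed for Theorem A.

## 2. Proof of Theorem A

We write $\mathcal O=\mathcal O_Y$, and all cohomology is taken on $Y$. We use three textbook facts.

**(a)** A rational function $a$ on $Y$ with $da=0$ is a $p$-th power.

**(b)** We have $\Omega_Y\cong\mathcal O$. Hence, by Serre duality [H, III.7], a class $c\in H^1(S)$ of a vector bundle $S$ is zero if $\varphi(c)=0$ in $H^1(\mathcal O)$ for every $\varphi:S\to\mathcal O$.

**(c)** The finite surjective map $\pi$ fixes $o$ and induces zero on $H^1(\mathcal O)$.

To recall the last assertion, let $\mu:Y\times Y\to Y$ be the addition and let $\eta\in H^1(\mathcal O)$. The Künneth formula and restriction to the two axes give $\mu^*\eta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$. Thus $[k+1]^*\eta=[k]^*\eta+\eta$, and so $\pi^*\eta=p\eta=0$.

Let $F$ be the absolute Frobenius of $Y$.

**Definition.** Let $S$ be a vector bundle. A class $c\in H^1(S)$ is *tight* if there is an effective divisor $D$ such that $F^{e*}c$ maps to zero in $H^1((F^{e*}S)(D))$ for all $e\gg0$.

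Any homomorphism of vector bundles sends tight classes to tight classes, with the same $D$. If $c$ is tight, then so is $\pi^*c$, with the divisor $\pi^*D$, because $F$ commutes with $\pi$.

**Lemma 1.** *A line bundle of negative degree has no nonzero tight class.*

*Proof.* Write the line bundle as $\mathcal O(-A)$ with $\deg A\ge1$. Cover $Y$ by two affine open sets $U$ and $V$, and represent a tight class $c$ by a rational function $h\in\Gamma(U\cap V,\mathcal O(-A))$. By tightness there are an effective divisor $D$ and a power $q$ of $p$ such that
$$q>2\deg D,\qquad h^q=a-b,\qquad a\in\Gamma(U,\mathcal O(D-qA)),\quad b\in\Gamma(V,\mathcal O(D-qA)).\tag{2}$$
Among all $(q,D,a,b)$ satisfying (2), choose one with $q$ minimal.

Suppose $q>1$. Differentiating gives $da=db$. Locally, a section of $\mathcal O(D-qA)$ has the form $s^qw$, where $s$ is a local equation of $A$ and $w$ has poles bounded by $D$. Its differential is $s^q\,dw$, and $dw$ has poles bounded by $2D$. Hence $da=db$ is a global section of $\Omega_Y(2D-qA)$. This line bundle has negative degree, so $da=db=0$.

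By (a), $a=a_1^p$ and $b=b_1^p$ for rational functions $a_1,b_1$. Since orders of vanishing are integers, $(q/p,\lfloor D/p\rfloor,a_1,b_1)$ again satisfies (2). This contradicts minimality.

Thus $q=1$. Then $D=0$, and (2) says that $c=0$. ∎

(Differentiating a Frobenius relation is a classical device; compare Tango [T].)

**Proposition 2.** *If $S$ is a vector bundle of rank $r$ and $c\in H^1(S)$ is tight, then $\pi^{r*}c=0$.*

*Proof.* Put $S_i=\pi^{i*}S$ and $c_i=\pi^{i*}c$. Each $c_i$ is tight. Since $\pi(o)=o$, all the $S_i$ have the same fibre $S|_o$ at $o$. Define subspaces
$$W_i=\{\varphi|_o:\ \varphi\in\operatorname{Hom}(S_i,\mathcal O)\}\subseteq (S|_o)^\vee,\qquad W_{-1}=0.$$
Since $(\pi^*\varphi)|_o=\varphi|_o$, they form a chain
$$W_{-1}\subseteq W_0\subseteq\dots\subseteq W_r$$
in an $r$-dimensional vector space. So $W_{i-1}=W_i$ for some $i$ with $0\le i\le r$.

For this $i$, every $\varphi:S_i\to\mathcal O$ can be written as
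$$\varphi=\pi^*\psi+\varphi',\qquad \psi:S_{i-1}\to\mathcal O,\qquad \varphi'|_o=0,$$
where the first summand is omitted if $i=0$. Both summands kill $c_i$:

- We have $(\pi^*\psi)(c_i)=\pi^*(\psi(c_{i-1}))=0$ by (c).
- The map $\varphi'$ factors through $\mathcal O(-o)$. The image of $c_i$ in $H^1(\mathcal O(-o))$ is tight, so it is zero by Lemma 1.

Thus $\varphi(c_i)=0$ for all $\varphi$. By (b), $c_i=0$, and hence $c_r=0$. ∎

*Proof of Theorem A.* Let $\mathfrak a=(f_1,\dots,f_n)$ with $\deg f_j=d_j$. By (1), it suffices to show that every $f\in\mathfrak a^*$ lies in $\mathfrak aB_{n-1}$.

Choose $u\ne0$ with $uf^q\in\mathfrak a^{[q]}$ for $q\gg0$. Since $\mathfrak a^{[q]}$ is homogeneous, the lowest-degree components of $u$ and $f$ satisfy the same relations. By induction on the number of components of $f$, we may therefore assume that $f$ and $u$ are homogeneous, of degrees $m$ and $d$.

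The $f_j$ have no common zero on $Y$. So there is an exact sequence of vector bundles
$$0\longrightarrow S\longrightarrow\bigoplus_{j=1}^n L^{m-d_j}\xrightarrow{(f_j)}L^m\longrightarrow0\tag{3}$$
with $S$ of rank $n-1$. It is locally split, so it stays exact under any pull-back. Let $c\in H^1(S)$ be the coboundary of $f\in H^0(L^m)$.

Let $D$ be the divisor of $u$. Pulling (3) back by $F^e$ and twisting by $\mathcal O(D)\cong L^d$ gives
$$0\longrightarrow (F^{e*}S)(D)\longrightarrow\bigoplus_j L^{q(m-d_j)+d}\xrightarrow{(f_j^q)}L^{qm+d}\longrightarrow0.$$
The image of $F^{e*}c$ in $H^1((F^{e*}S)(D))$ is the coboundary of $uf^q$. It vanishes for $q\gg0$ because $uf^q\in\mathfrak a^{[q]}$. So $c$ is tight.

By Proposition 2, $(\pi^{n-1})^*c=0$. This class is the coboundary of $f$ for the pull-back of (3) by $\pi^{n-1}$. Hence $f=\sum_j b_jf_j$ with all $b_j\in B_{n-1}$. ∎

## 3. All ideals and modules

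Let $M$ be a finitely generated $R$-module. Write $F^{e*}M$ for its base change along the $e$-th Frobenius of $R$, and $z^q\in F^{e*}M$ for the image of $z\in M$. By definition, $z\in0_M^*$ if some $u\neq0$ satisfies $uz^q=0$ for all $q\gg0$. For $M=R/\mathfrak a$ we have $0^*_M=\mathfrak a^*/\mathfrak a$, so it suffices to prove the module statement in Theorem B.

The kernel of $M\to M\otimes B_i$ lies in $0_M^*$, by the argument for (1). For the converse, fix $z\in0^*_M$ and a corresponding $u$. We follow the proof of Proposition 2, with an Ext group in place of the fibre.

**Step 1: the origin.** Changing the origin replaces $\pi^i$ by $\pi^i\circ\tau$ for some translation $\tau$. So the $R$-algebra $B_i$ is independent of the origin up to isomorphism, and we may choose $o$ to suit $M$.

There is a nonzero $g\in R$ such that multiplication by $g$ on $M$ factors through a finite free module. This follows by clearing denominators, since $M\otimes\operatorname{Frac}R$ is free. Such a $g$ kills $\operatorname{Ext}^1_R(M,-)$. Choose $o$ so that some homogeneous component of $g$ does not vanish at $o$.

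Let $t$ be a basis of $L|_o$. Evaluation at $o$ is a surjection $R\to K[t]$, and the image $\bar g$ of $g$ is nonzero.

**Step 2: the chain.** Put $L_i=\pi^{i*}L$ and consider the graded $R$-modules
$$E_i=\bigoplus_{k\in\mathbb Z}H^1(L_i^k),\qquad E_i'=\bigoplus_{k\in\mathbb Z}H^1(L_i^k(-o)),\qquad T=K[t,t^{-1}]/K[t].$$
Take the cohomology of $0\to L_i^k(-o)\to L_i^k\to L^k|_o\to0$ and sum over $k$. The image of $B_i$ in $\bigoplus_kL^k|_o=K[t,t^{-1}]$ is $K[t]$. So we obtain exact sequences
$$0\longrightarrow T\longrightarrow E_i'\longrightarrow E_i\longrightarrow0.$$

Pull-back by $\pi$ preserves the value of a local section at $o$. It therefore maps the $i$-th sequence $R$-linearly to the $(i+1)$-st, and it is the identity on $T$. Consequently the images of the connecting maps
$$\delta_i:\operatorname{Hom}_R(M,E_i)\longrightarrow\operatorname{Ext}^1_R(M,T)$$
form an ascending chain.

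The module $\operatorname{Ext}^1_R(M,T)$ is a subquotient of a finite direct sum of copies of the Artinian $K[t]$-module $T$. It is thus an Artinian module over the finite-dimensional algebra $K[t]/(\bar g)$, so it has finite length. Fix $i\ge1$ with $\operatorname{im}\delta_{i-1}=\operatorname{im}\delta_i$. This $i$ does not depend on $z$.

**Step 3: the possible images of $z$.** We claim that, for every $j\geq 0$:

- every $R$-linear map $M\to E_j'$ kills $z$;
- every $R$-linear map $M\to E_j$ sends $z$ into the degree-zero part $H^1(\mathcal O)$.

Let $N$ be $\mathcal O(-o)$ or $\mathcal O$, let $\alpha:M\to\bigoplus_kH^1(L_j^k\otimes N)$ be $R$-linear, and put $\eta=\alpha(z)$. Since $\deg L_j\ge3$, the target vanishes in degrees $k>0$.

The map $x\mapsto F^{e*}\alpha(x)$ is additive and sends $rx$ to $r^qF^{e*}\alpha(x)$. It therefore induces an $R$-linear map
$$F^{e*}M\to\bigoplus_kH^1(L_j^k\otimes N^q).$$
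It follows that $u\,F^{e*}\eta=0$ for $q\gg0$.

Suppose $\eta\ne0$. Let $\eta_k$ and $u_d$ be the lowest-degree nonzero components of $\eta$ and $u$. The component of degree $qk+d$ of the last equation reads $u_d\,F^{e*}\eta_k=0$. So $\eta_k$ is a nonzero tight class, and Lemma 1 gives $\deg(L_j^k\otimes N)\ge0$. Since $k\le0$, this forces $N=\mathcal O$ and $k=0$. The claim follows.

**Step 4: every $R$-linear map $\alpha:M\to E_i$ kills $z$.** By the choice of $i$, there is $\psi:M\to E_{i-1}$ with $\delta_i(\alpha-\pi^*\circ\psi)=0$. So $\alpha-\pi^*\circ\psi$ lifts to $E_i'$, and it kills $z$ by Step 3. Step 3 also gives $\psi(z)\in H^1(\mathcal O)$, so $\pi^*\psi(z)=0$ by (c). Hence $\alpha(z)=0$.

**Step 5: duality.** We first check that a power of $R_+$ kills $z$. For a prime $Q\ne R_+$, the ring $R_Q$ is regular, so its Frobenius is flat [K]. Over $R_Q$ we therefore have $u\in\operatorname{Ann}(z^q)=\operatorname{Ann}(z)^{[q]}$ for $q\gg0$. By Krull's intersection theorem, this forces $z=0$ in $M_Q$.

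Write $B=B_i$, and let $\mathfrak n$ be its homogeneous maximal ideal. Suppose $z\otimes1\neq0$ in $M\otimes B$. This element is killed by a power of $\mathfrak n$, so it stays nonzero after localizing at $\mathfrak n$. By Krull's theorem again, it lies outside $\mathfrak n^s(M\otimes B)$ for some $s$. Choose a $K$-linear form $\lambda$ on $M\otimes B$ that vanishes on $\mathfrak n^s(M\otimes B)$ and has $\lambda(z\otimes1)\neq0$.

By Serre duality, $E_i$ is the module of $K$-linear forms on $B$ that vanish in all large degrees. Hence
$$x\longmapsto\bigl(b\mapsto\lambda(x\otimes b)\bigr)$$
is an $R$-linear map $M\to E_i$ that does not kill $z$. This contradicts Step 4. So $z\otimes1=0$, and Theorem B is proved. ∎

(Detecting elements by maps into a dual module is also the method of [Mc] and [D].)

**Corollary 3.** *If $Y$ is supersingular, then tight closure equals Frobenius closure for every ideal of $R$.*

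*Proof.* In this case $\pi$ is purely inseparable of degree $p^2$. Since $R$ is normal, $b^q\in R$ for all $b\in B_i$ when $q=p^{2i}$. So $f\in\mathfrak aB_i\cap R$ implies $f^q\in\mathfrak a^{[q]}$. Now apply Theorem B. The reverse inclusion always holds. ∎

For $R_+$-primary ideals, this corollary is due to Brenner [B1, Remark 4.4] in the homogeneous case and to Dietz [D] in general.

## 4. A remark on the numerical criterion

Our proof bypasses the numerical criterion of [B1], but in characteristic $p$ it recovers that criterion quickly. Only in this remark do we use two standard facts that are also used in [B1]: indecomposable bundles on $Y$ are semistable, and semistable bundles on $Y$ stay semistable under finite pull-back.

In the notation of (3), write $S=\bigoplus_\nu G_\nu$ with each $G_\nu$ indecomposable, and write $c=(\gamma_\nu)$. The criterion states that
$$f\in\mathfrak a^*\iff \gamma_\nu=0\ \text{ whenever }\deg G_\nu<0.$$
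Put $r=n-1$. By Theorem A, $f\in\mathfrak a^*$ if and only if $\pi^{r*}\gamma_\nu=0$ for all $\nu$.

If $\deg G_\nu\ge0$, there is no nonzero map $\pi^{i*}G_\nu\to\mathcal O(-o)$. The proof of Proposition 2 then applies to every class and gives $\pi^{r*}\gamma_\nu=0$.

If $\deg G_\nu<0$ and $\gamma_\nu\ne0$, let $0\to G_\nu\to G'\to\mathcal O\to0$ be the corresponding non-split extension. A nonzero subsheaf of $G'$ of degree $\ge0$ would meet $G_\nu$ trivially and map onto $\mathcal O$, which would split the extension. So all indecomposable summands of $G'$ have negative degree, and $\pi^{r*}G'$ has no nonzero section. Hence $\pi^{r*}\gamma_\nu\neq0$. This proves the criterion.
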